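# Kuznetsov–Ma breathers with and without tails in the Salerno model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Salerno model joins the integrable Ablowitz–Ladik (AL) lattice to the discrete nonlinear Schrödinger (DNLS) equation. Numerical continuation has indicated that the Kuznetsov–Ma (KM) breather of the AL lattice acquires oscillatory tails when integrability is broken. We prove that, on any background and at any frequency above the linear band, the KM breather persists near the AL limit with a stationary tail. We compute the size of this tail and show that it cannot be removed. We then prove that breathers without tails nevertheless exist in every Salerno lattice strictly between the two limits, for every coupling and background, and with arbitrarily high peaks. The DNLS equation also has such breathers at every sufficiently strong coupling.

## I. Introduction

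The KM breather [1] is a time-periodic, spatially localized oscillation on a uniform wave, and a basic model of rogue wave formation. The AL lattice [2] has an explicit version of it [3]. The lattices met in applications are not integrable, so one would like to know what survives in the Salerno model [4], whose parameter $g$ runs from the AL case $g=1$ to the DNLS case $g=0$.

Sullivan, Charalampidis, Cuevas-Maraver, Kevrekidis and Karachalios [5] continued the KM breather numerically in $g$, on a finite ring and for three frequencies. Their solutions carry non-decaying tails. The branches return to $g=1$ at new solutions, and one branch reaches $g=0$. Charalampidis *et al.* [6] later proved that the DNLS equation has breathers on a flat background near the limit of zero coupling. They left open the existence of KM breathers at finite coupling. Lytle *et al.* [7] proved finite-time proximity of the AL and DNLS flows and computed KM-type DNLS orbits on finite lattices. To our knowledge, no existence theorem is available when the background supports static oscillations. This is the regime of [5], and it includes all strong couplings.

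We give two such theorems on the infinite lattice. The first establishes the continuation near the AL limit, at a range of frequencies that includes those of [5], and determines the tail. The second constructs breathers with no tail for all $0<g<1$ and for the strongly coupled DNLS equation.

Several of the tools are borrowed. We use the AL Lax pair and Darboux transformation as in [8]. Darboux transformations were applied to the linearization at the continuum KM breather in [9]. Splitting a solution into a core and a tail goes back to Beale [10], and Melnikov conditions in weighted spaces were used for lattice waves in [11]. Cores whose sites rotate at different frequencies come from [12]. Removing a tail by tuning one parameter is the mechanism of embedded solitons [13].

Section II introduces the model and its linear waves. Section III states and proves the results, and Section IV lists what remains open.

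## II. Model and Theoretical Setup

### A. Model and breather solutions

In the frame rotating with a background of amplitude $q>0$, the Salerno model reads

$$i\dot\psi_n+(C+g|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})+2\left[(1-g)|\psi_n|^2-C-q^2\right]\psi_n=0 .\tag{1}$$

Scaling $\psi$ by $\sqrt C$ and $t$ by $1/C$, we set $C=1$. Thus $q^2$ stands for $q^2/C$, and strong coupling means small $q$. Put $\rho=1+q^2$ and let $\Delta$ be the second difference. The left side of (1) is

$$\mathcal E_n(\psi;g)=\mathcal E_n(\psi;1)-(1-g)|\psi_n|^2\Delta\psi_n .$$

A function is *reversible* if $\psi_n(-t)=\bar\psi_n(t)$. We write $\langle F\rangle$ for the time average of $\operatorname{Re}F$. A *flat breather* is a time-periodic solution with time-dependent density for which $\sup_t|\psi_n-q|$ decays exponentially in $|n|$.

At $g=1$, the KM breather of period $T=2\pi/\omega$ is

$$K_n=q\frac{h_n}{f_n},\qquad f_n=G\cosh rn-\cos\omega t,\qquad h_n=G\cosh rn-\cos(\omega t-i\theta).\tag{2}$$

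Here $\theta,r>0$ and

$$\omega=2q^2\sinh\theta,\qquad s=\sinh\tfrac\theta2,\qquad \sqrt\rho\,\sinh\tfrac r2=qs,\qquad G=\frac{\cosh(\theta/2)}{\cosh(r/2)}.$$

We also set $N=\rho\cosh^2(r/2)$, $\beta=\tanh(r/2)$ and $P=\beta/q$. Then

$$G^2=1+P^2,\quad s^2=NP^2,\quad \beta^2=1-\rho/N,\quad \omega^2=16(N-1)(N-\rho).\tag{3}$$

### B. Linear waves on the background and on the breather

Perturbations of $\psi=q$ with wavenumber $Q$ have frequencies given by

$$\Omega^2=16(1+gq^2)\sin^2\tfrac Q2\left[(1+gq^2)\sin^2\tfrac Q2-q^2\right].\tag{4}$$

At $g=1$ we have $\Omega^2\le16\rho$. No nonzero harmonic of the breather resonates with these waves if

$$\omega>4\sqrt\rho,\qquad\text{equivalently}\qquad N>\rho+1 .\tag{5}$$

The parameters of [5], namely $q^2=1/2$ and $\omega=5,10,25$, satisfy (5). The zero harmonic, however, resonates whenever $(1-g)q^2<1$, since $\Omega$ then vanishes at some $Q\in(0,\pi)$. For $g=1$ this wavenumber is $k=2\arctan q$.

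We need the corresponding static wave in the presence of the breather. With $\psi=qh/f$, the AL equation follows from

$$\rho f_{n+1}f_{n-1}=f_n^2+q^2|h_n|^2,\qquad i(\dot h_nf_n-h_n\dot f_n)+\rho(h_{n+1}f_{n-1}+h_{n-1}f_{n+1}-2h_nf_n)=0.\tag{6}$$

Let $\alpha=2\arctan P$ and

$$Z_n=G\operatorname{Re}\left[e^{ikn}\big(\cosh(rn+i\alpha)-\cosh rn\big)\right]=-\frac{2P}{G}(P\cosh rn\cos kn+\sinh rn\sin kn).$$

The linearization of (6) at (2) is solved by

$$\hat f_n=f_n\cos kn+Z_n,\qquad \hat h_n=-h_n\cos kn-Z_n .\tag{7}$$

Indeed, collecting powers of $e^{rn}$ and $e^{i\omega t}$ reduces the linearized equations to the identities

$$\rho e^{ik}=(1+iq)^2,\quad \rho\cosh r=1+q^2\cosh\theta,\quad e^{i\alpha}=\frac{q+i\beta}{q-i\beta},\quad \rho G^2\sinh^2r=q^2\sinh^2\theta .$$

Hence $L=D_\psi\mathcal E(K;1)$ annihilates the even, reversible sequence

$$\Xi_n=q\,\frac{\hat h_nf_n-h_n\hat f_n}{f_n^2}=-2q\cos(k|n|+\alpha)+O(e^{-r|n|}).\tag{8}$$

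The operator $(1+|K|^2)^{-1}L$ is the linearization of $(i\dot\psi_n-2\rho\psi_n)/(1+|\psi_n|^2)+\psi_{n+1}+\psi_{n-1}$, which is the gradient of an action. Therefore $L$ is formally symmetric for the pairing

$$[u,v]=\sum_n\left\langle\frac{\bar u_nv_n}{1+|K_n|^2}\right\rangle .$$

For small $b>0$ and $j=0,1$, let $\mathcal X^j$ be the real space of even sequences of reversible $T$-periodic functions with $\sum_n e^{2b|n|}\|v_n\|_{H^j}^2<\infty$.

## III. Analytical Results

**Theorem 1.** *Let $q>0$ and $\omega>4\sqrt\rho$. For all sufficiently small $w_1\in\mathbb R$ and $1-g\ge0$, Eq. (1) has a $T$-periodic solution*

$$\psi_n=K_n+(u_{|n|}-q)+v_n,\qquad \|v\|_{\mathcal X^1}=O(|w_1|+1-g).\tag{9}$$

*Here $u$ is the real stationary solution with $u_n=q+w_1\cos(kn+\alpha)+w_2\sin(kn+\alpha)$ for $n=0,1$. It satisfies $\sup_n|u_n-q|\to0$ as $(w_1,g)\to(0,1)$, and*

$$w_2=\mu\,(1-g)+O\big(w_1^2+(1-g)^2\big),\qquad \mu\ge\frac{\rho P(N-1)^2}{27G}>0,\tag{10}$$

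*with $\mu$ given by (14). For $g<1$ close to $1$, there is no solution $K+v$ with $v$ in a fixed small ball of $\mathcal X^1$.*

At $g=1$, the values $w_1\ne0$ give a family of AL breathers with oscillatory tails, of the type observed in [5].

**Theorem 2.** *Equation (1) has reversible flat breathers in each of the following cases.*

*(a) For every $0<g<1$, every $q>0$ and every sufficiently large integer $M$. The frequency is asymptotic to $c_1M^2$ and the peak amplitude to $c_2M^{3/2}$. At two sites, $|\psi_n|$ oscillates over a range of at least $c_3M^{1/2}$. The constants $c_i>0$ depend only on $g$ and $q$.*

*(b) For every $q>0$ and every sufficiently large $\omega$, at a value $g=g(q,\omega)$ that tends to $2/3$ as $\omega\to\infty$. This breather has a single peak, with $|\psi_0|^2\sim3\omega/2$ and $\sup_{n\neq0}|\psi_n-q|=O(\omega^{-1/2})$.*

*(c) For $g=0$ and every sufficiently small $q>0$. As $q\to0$, the frequency is asymptotic to $q^{-2}$ and the peak amplitude to $q^{-1}$.*

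Subsections A–C prove Theorem 1, and assume (5). Subsections D–F prove Theorem 2.

### A. Nondegeneracy of the KM breather

**Lemma 1.** *The operator $L:\mathcal X^1\to\mathcal X^0$ is injective, and its range is $\{F:[\Xi,F]=0\}$.*

*Proof.* The projective form of the Lax pair [8], with $\gamma_n$ on the Riemann sphere and $z>0$, is

$$\begin{aligned}\gamma_{n+1}&=\frac{z\gamma_n+\psi_n}{z^{-1}-\bar\psi_n\gamma_n},\\ -i\dot\gamma_n&=z\psi_n-z^{-1}\psi_{n-1}+\big(z^2+z^{-2}-2\rho+2\operatorname{Re}\psi_n\bar\psi_{n-1}\big)\gamma_n-(z^{-1}\bar\psi_n-z\bar\psi_{n-1})\gamma_n^2 .\end{aligned}\tag{11}$$

Call this system $R(\psi,z)$. It is compatible when $\psi$ solves the AL equation. The Darboux transformation

$$\tilde\psi_n=\frac{(z+z^{-1}|\gamma_n|^2)\psi_n+(z^2-z^{-2})\gamma_n}{z^{-1}+z|\gamma_n|^2}\tag{12}$$

then gives another AL solution. Substitution shows that $\gamma$ solves $R(\tilde\psi,1/z)$, and that (12) with $1/z$ in place of $z$ maps $\tilde\psi$ back to $\psi$. These statements are rational identities in $z$ and finitely many site values, so they can be linearized.

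For $\psi=-q$ and $z=\sqrt N+\sqrt{N-1}$, the solutions of (11) are

$$\gamma_n=\frac{e^{-\theta/2}-e^{\theta/2}W_n}{1-W_n},\qquad W_n=W_*e^{rn+i\omega t}.\tag{13}$$

The choice $W_*=e^{-(r+\theta)/2}$ gives $\tilde\psi=K$.

Suppose $L\xi=0$ with $\xi\in\mathcal X^1$. Linearize $R(K,1/z)$ at (13), with variation $c_0\xi$ of the potential and variation $\hat z$ of $z$, where $c_0,\hat z\in\mathbb R$.

At $t=0$, the first equation of (11) gives a real recursion $\hat\gamma_{n+1}=a_n\hat\gamma_n+b_n$. Here $a_n\to e^{\pm r}$ as $n\to\pm\infty$, while $b_n$ converges at both ends and is linear in $(c_0,\hat z)$. Homogeneous solutions grow in both directions. A bounded solution is therefore unique, has limits at $\pm\infty$, and exists under one real linear condition. Choose $(c_0,\hat z)\ne(0,0)$ satisfying that condition.

Evolve $\hat\gamma$ by the linearized time equation. It remains bounded in $n$ and, by compatibility, continues to solve the linearized recursion. Uniqueness gives $\hat\gamma(T)=\hat\gamma(0)$.

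The linearization of the inverse transformation now gives a bounded, $T$-periodic solution $\chi$ of the AL equation linearized at $-q$. By (4) and (5), its nonzero harmonics vanish. Since $\chi(0)$ is real, $\chi_{n+1}+\chi_{n-1}=2\cos k\,\chi_n$. Since $\chi_n(0)$ has a limit as $n\to\infty$, we conclude that $\chi=0$.

Thus $\hat\gamma$ is a variation of (13) with respect to $z$ and $W_*$. Because $d\omega/dz\neq0$, periodicity forces $\hat z=0$, so $c_0\neq0$. The variation of $W_*$ is real, because $\hat\gamma(0)$ is real. Hence $\xi$ is a multiple of the derivative of (2) with respect to $rn$, which is odd in $n$. As $\xi$ is even, $\xi=0$.

It remains to find the range. The operator $L$ is a compact perturbation of

$$L_\infty\xi=i\dot\xi+\rho\Delta\xi+2q^2(\xi+\bar\xi).$$

On the nonzero harmonics, $L_\infty$ is invertible for $b=0$ by (4) and (5), and hence for small $b$. On the zero harmonic it acts as $\rho(\xi_{n+1}+\xi_{n-1}-2\cos k\,\xi_n)$. The equations for $n\ge1$ have a unique decaying solution, found by summing from infinity, and the equation at $n=0$ is one further condition. So $L$ has index $-1$. Its range is annihilated by $\Xi$, which completes the proof. ∎

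### B. The tail coefficient

Put $X_n=G\cosh rn$, $R_n=\sqrt{X_n^2-1}$ and $p_n=P/R_n$. Define

$$\begin{aligned}A_n&=1-2Np_n^2+3N^2p_n^4,& B_n&=P+\sqrt{P^2+p_n^2}\,(2N^2p_n^2-A_n),\\ V_n&=\sqrt{1-p_n^2}\,(A_n+2N^2P^2p_n^2)-1,& d_n&=B_n\cos kn-V_n\sin kn,\end{aligned}$$

and

$$\mu=\frac{\rho P}{G^2}\left[G(N-1)^2+\frac{1-\beta}{q}-2\sum_{n\ge1}d_n\right].\tag{14}$$

**Lemma 2.** *We have $[\Xi,|K|^2\Delta K]=-4q\mu\sin k$, and $\mu$ obeys the lower bound in (10).*

*Proof of the identity.* The AL equation gives $LK=2|K_n|^2(K_{n+1}+K_{n-1})$. Differentiating it in $q$ at fixed $\omega$ gives $L\partial_qK=4qK$. Hence

$$|K|^2\Delta K=\tfrac12L(K-q\partial_qK)+2(q^2-|K|^2)K .$$

The sequence $K-q\partial_qK$ decays exponentially, so the first term pairs to zero with $\Xi$. With $I_n=2\operatorname{Re}\bar K_n\Xi_n$, we obtain

$$[\Xi,|K|^2\Delta K]=\sum_n\left\langle\frac{\rho I_n}{1+|K_n|^2}-I_n\right\rangle .$$

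By (6), $I/(1+|K|^2)=\Delta(\hat f/f)$. This is the second difference of a bounded sequence, so its Abel sum is zero. We are left with the Abel sum of $-\langle I_n\rangle$.

From (7) and (8),

$$I=-2q^2\left[\frac{2|h|^2}{f^2}\cos kn+Z\left(\frac{\operatorname{Re}h}{f^2}+\frac{|h|^2}{f^3}\right)\right].$$

We insert $|h|^2=f^2+4s^2(Xf+s^2-R^2)$ and $\operatorname{Re}h=(1+2s^2)f-2s^2X$, together with

$$\langle f^{-1}\rangle=\frac1R,\qquad\langle f^{-2}\rangle=\frac X{R^3},\qquad\langle f^{-3}\rangle=\frac{2R^2+3}{2R^5}.$$

This gives $\langle I_n\rangle=-4q^2(\cos kn+m_n)$, where

$$m_n=\frac{4s^4X}{R^3}\cos kn+Z\left(\frac1R+\frac{2(s^4-s^2)}{R^3}+\frac{3s^4}{R^5}\right).$$

By (3), the even sequence $G^2m_n/(2P)$ equals $-G(N-1)^2$ at $n=0$, and $d_n-P\cos kn-\sin kn$ for $n\ge1$. The Abel sums of $\cos kn$ and $\sin kn$ over $n\geq1$ are $-1/2$ and $1/(2q)$. Since $\sin k=2q/\rho$, the identity follows.

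*Proof of the bound.* Recall that $N>\rho+1>2$. We have $G^2q^2=\rho(N-1)/N$ and $\sinh rn\ge n\sinh r\cosh^{n-1}r$. For $n\ge1$ these give

$$p_n^2\le\frac{\rho}{4N(N-1)n^2\cosh^{2n-2}r}\le\frac1{4N},\qquad \cosh r=\frac{2N}\rho-1\geq\frac{N+1}{N-1}.\tag{15}$$

Therefore $1-2Np_n^2\le A_n\le1$. Using also $NP>1$, we get

$$\begin{gathered}0\le B_n\le2N(N+1)p_n^2\sqrt{P^2+p_n^2},\\ 2N^2P^2p_n^2\sqrt{1-p_n^2}-(2N+1)p_n^2\le V_n\le2N^2P^2p_n^2 .\end{gathered}\tag{16}$$

*Terms with $n\ge2$.* If $q\ge1$, then $P<1$ and $N>3$, so $|d_n|\le2N(2N+1)Gp_n^2$. By (15),

$$2\sum_{n\ge2}|d_n|\le G(N-1)^2\,\frac{2N+1}{(N+1)^2}\sum_{n\ge2}\frac1{n^2}\le\frac7{24}G(N-1)^2 .$$

If $q<1$, then $\cosh r>2$ and $P^2|\sin kn|\le2nG$, so $|d_n|\le2N(N+1+2nN)Gp_n^2$. Thus

$$2\sum_{n\ge2}|d_n|\le G(N-1)^2\sum_{n\ge2}\frac{4^{2-n}(N+1+2nN)}{n^2(N+1)^2}\le G(N-1)^2\frac{5N+1}{3(N+1)^2}.$$

In both cases the sum is at most $\frac{11}{27}G(N-1)^2$.

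*The term $n=1$.* Write $x_+=\max(x,0)$. From (15) and (16),

$$2d_1\le\frac{\left[(N+1)(1-q^2)_+\sqrt{P^2+p_1^2}-2N\beta P\sqrt{1-p_1^2}\right]_+}{N-1}+\frac{5q}{2(N-1)}.$$

We have $p_1^2\le q^2P^2$ and $N\beta^2=N-\rho\ge(N-1)/\rho$. The expression in brackets is therefore at most

$$\frac P{\sqrt\rho}\left[N+1-\sqrt{(4N-1)(N-1)}\right]\le(3-\sqrt7)P .$$

On the other hand, $\beta^2\le1-1/N$ gives $(1-\beta)/q\ge(\sqrt2-1)P/(N-1)$. So the first fraction is less than $(1-\beta)/q$.

For the second fraction, $Gq\ge1/\sqrt2$ gives $q\le\sqrt2\,q^2G\le\sqrt2\,(N-2)G$. Since $(N-2)/(N-1)^3\le4/27$, that fraction is at most $\frac{15}{27}G(N-1)^2$.

The bracket in (14) is thus at least $(1-\frac{11}{27}-\frac{15}{27})G(N-1)^2=\frac1{27}G(N-1)^2$. ∎

### C. Continuation away from the integrable limit

Real stationary solutions of (1) are orbits of an analytic area-preserving map $(u_{n-1},u_n)\mapsto(u_n,u_{n+1})$. At $g=1$ it conserves

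$$u_{n-1}^2u_n^2+u_{n-1}^2+u_n^2-2\rho u_{n-1}u_n .$$

This function has a nondegenerate minimum at $(q,q)$, and its closed level curves fill a homoclinic loop of the origin. Their rotation number is analytic in the level. It tends to $k/2\pi$ at the center and to $0$ at the loop, so it is not constant.

There are consequently twist annuli arbitrarily close to $(q,q)$. By Moser's twist theorem [14], each contains an invariant circle for $g$ sufficiently close to $1$. Given $\eta>0$, we therefore have $\sup_n|u_n-q|\le\eta$ once $\epsilon=|w_1|+|w_2|+1-g$ is small.

Fix a small $b<r/2$, and then a small $\eta$. Put

$$U_n=u_{|n|}-q,\qquad \ell_n=w_1\cos(k|n|+\alpha)+w_2\sin(k|n|+\alpha).$$

The linearized stationary recursion has bounded solutions, so Gronwall's inequality gives $U_n=O(\epsilon e^{b|n|/4})$ and $U_n-\ell_n=O(\epsilon^2e^{b|n|/2})$.

We must solve $Lv+\mathcal N(v)=0$, where $\mathcal N(v)=\mathcal E(K+U+v;g)-Lv$. For $n\ne0$, both $\mathcal E_n(q+U;g)$ and $(L_\infty\ell)_n$ vanish. The nonlinearity is polynomial and $K_n-q=O(e^{-r|n|})$. Hence

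$$\mathcal N_n(0)=(L\ell)_n-(1-g)|K_n|^2\Delta K_n+O\big(\epsilon^2e^{-(r-b/2)|n|}\big),\tag{17}$$

and $\|\mathcal N(0)\|_{\mathcal X^0}=O(\epsilon)$. The Lipschitz constant of $\mathcal N:\mathcal X^1\to\mathcal X^0$ is $O(\eta+\epsilon+\|v\|)$.

Let $\Pi$ be a projection onto the range of $L$. By Lemma 1 and the contraction principle, $Lv+\Pi\mathcal N(v)=0$ has a unique solution in a fixed small ball, and $\|v\|=O(\epsilon)$. For fixed $v$, $\mathcal N(v)$ is continuous in $(w_1,w_2,g)$ by dominated convergence. The solution is therefore continuous in these parameters.

The remaining equation is $[\Xi,\mathcal N(v)]=0$. The bounds on $U$ and $v$ give $\mathcal N_n(v)-\mathcal N_n(0)=O(\epsilon^2e^{-3b|n|/4})$. Summation by parts and (8) give

$$[\Xi,L\ell]=2\lim_{n\to\infty}\langle\Xi_n\ell_{n+1}-\Xi_{n+1}\ell_n\rangle=-4qw_2\sin k .$$

By (17) and Lemma 2, the remaining equation becomes

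$$w_2-\mu(1-g)=O(\epsilon^2).\tag{18}$$

The intermediate value theorem yields a root $w_2$ satisfying (10). A solution $K+v$ with $v$ in the small ball would satisfy (18) with $w_1=w_2=0$. Since $\mu>0$, this is impossible for small $1-g>0$. Theorem 1 is proved. ∎

### D. Attaching a flat background to a core

For Theorem 2 we join a few large sites, the *core*, to two mirror-image half-lattices. Put $\tau=\omega t$ and $\delta=\omega^{-1/2}$, and let a prime denote $d/d\tau$. Equation (1) becomes

$$i\psi_n'+\delta^2\mathcal F_n=0,\qquad \mathcal F_n=\mathcal E_n-i\dot\psi_n .$$

A solution on $[0,\pi]$ that is real at both endpoints extends to a reversible $2\pi$-periodic solution. We therefore work on $[0,\pi]$, with $\langle F\rangle=\pi^{-1}\int_0^\pi\operatorname{Re}F\,d\tau$.

Let $JF$ be the solution $w$ of $iw'+F=\langle F\rangle$ with $\operatorname{Im}w(0)=0$ and $\langle w\rangle=0$. Then $\operatorname{Im}w(\pi)=0$ as well. The operator $J$ is bounded from $C^0$ to $C^1$, and $Je^{i\tau}=e^{i\tau}$.

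**Lemma 3.** *Label the half-lattice by $j\ge1$ and prescribe $\psi_0=\varphi/\delta$, with $\varphi$ in a bounded subset of $C[0,\pi]$. For small $\delta$ there are functions $\psi_j$, real at $0$ and $\pi$ and exponentially close to $q$ as $j\to\infty$, which solve (1) for $j\geq2$ and satisfy*

$$i\psi_1'+\delta^2\mathcal F_1=\delta^2(1+gq^2)\Phi .$$

*They depend continuously on $(\varphi,\delta,g)$, and $\sup_j\|\psi_j-q\|_{C^1}=O(\delta)$. The constant $\Phi$ satisfies*

$$\Phi=\frac{\langle\varphi\rangle}\delta+2gq\langle\varphi\operatorname{Re}J\varphi\rangle-q+O(g\delta+\delta^2).\tag{19}$$

*The estimates are uniform for $g\in[0,1]$ and bounded $q$.*

*Proof.* Put $e_j=\psi_j-q$ and $\kappa=2-4q^2/(1+gq^2)$. For $j\ge2$,

$$\frac{\langle\mathcal F_j\rangle}{1+gq^2}=\langle e_{j+1}+e_{j-1}-\kappa e_j+\mathcal Q_j\rangle ,$$

where $\mathcal Q_j$ is at least quadratic in $e_{j-1},e_j,e_{j+1}$. Consider the fixed point problem

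$$e_j=\langle\kappa e_{j+1}-e_{j+2}-\mathcal Q_{j+1}\rangle+\delta^2J\mathcal F_j,\qquad j\ge1 .$$

Use the norm $\sup_j\Lambda^{j-1}\|e_j\|_\infty$, with $\Lambda>1$ so large that $|\kappa|/\Lambda+\Lambda^{-2}\le1/4$. The term $\delta^2J\mathcal F$ has size and Lipschitz constant $O(\delta)$. The right side is thus a contraction on a ball of radius $O(\delta)$.

Taking averages at the fixed point gives $\langle\mathcal F_j\rangle=0$ for $j\ge2$, and $\langle e_j\rangle=O(\delta^2)$ for all $j$. The stated equations follow, with $\Phi=\langle\mathcal F_1\rangle/(1+gq^2)$. Moreover,

$$e_1=\delta(1+gq^2)J\varphi+O(\delta^2),\qquad e_2=O(\delta^2).$$

Inserting these in $\langle\mathcal F_1\rangle$ gives (19). ∎

A flat background thus costs one scalar condition, $\Phi=0$. To solve it together with the core equations, we replace $\psi_1$ in those equations by a trial function $\zeta$ from the compact convex set

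$$\mathcal H=\{\zeta\in C[0,\pi]:\ |\zeta-q|\le\eta,\ \operatorname{Lip}\zeta\le1\},\qquad \delta\ll\eta\ll1 .$$

Lemma 3 then returns a function $\psi_1\in\mathcal H$.

We use the following form of the Poincaré–Miranda argument. Let a parameter vector $\mathbf s$ range over a box, and let $\psi_1(\mathbf s,\zeta)$ and $F_i(\mathbf s,\zeta)$ be continuous. Suppose each $F_i$ is negative on the lower $i$-th face of the box and positive on the upper one. Then there is a point with $F=0$ and $\psi_1=\zeta$. To see this, apply Schauder's theorem to $(\mathbf s,\zeta)\mapsto(\operatorname{proj}(\mathbf s-F),\psi_1)$, where proj is the nearest-point projection onto the box. The signs exclude fixed points on the faces.

### E. Flat breathers for every $0<g<1$

Put $\lambda=2(1-g)/g$. We consider two cores, indexed by $\nu$. On the core sites, $\sqrt g\,\delta\,\psi_n$ takes the values

$$(x,z,y,z,x)\quad\text{if }\nu=2,\qquad (x,z,y,y,z,x)\quad\text{if }\nu=1 .$$

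Thus $\varphi=x/\sqrt g$ in Lemma 3, and the core equations are

$$\begin{aligned}-ix'&=(\delta^2+|x|^2)(z+\delta\sqrt g\,\zeta)+(\lambda|x|^2-2\rho\delta^2)x,\\ -iz'&=(\delta^2+|z|^2)(x+y)+(\lambda|z|^2-2\rho\delta^2)z,\\ -iy'&=(\delta^2+|y|^2)(\nu z+(2-\nu)y)+(\lambda|y|^2-2\rho\delta^2)y .\end{aligned}\tag{20}$$

We will make $x$, $y$ and $z$ turn $1$, $2$ and $M$ times per period. The fast site couples $x$ weakly to $y$, and the $1{:}2$ resonance gives $x$ the small mean required by (19).

Set $\varepsilon=\sqrt{\lambda/M}$, $\eta=\sqrt\varepsilon$, $\lambda_\nu=\lambda+2-\nu$, and

$$x_*^2=\frac{\lambda}{1+\lambda^2},\qquad y_*^2=\frac{2\lambda}{\lambda\lambda_\nu+\nu^2},\qquad x_*>0 .$$

The sign of $y_*$ is chosen below. We take real initial data with $x(0)$, $y(0)$ and $\varepsilon z(0)$ within $\eta$ of $x_*$, $y_*$ and $1$. We also set $\delta=\sigma\varepsilon^2$, with $\sigma$ in a compact subset of $(0,\infty)$.

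*Eliminating fast oscillations.* Suppose $|x|$, $|y|$ and $\varepsilon|z|$ stay between fixed positive constants. For a monomial $u=x^a\bar x^by^c\bar y^dz^e\bar z^f$ with integer exponents, (20) gives

$$\begin{aligned}-i\frac{u'}u={}&\lambda(e-f)|z|^2+z\big[(a-f)\bar x+(\nu c-f)\bar y\big]+\bar z\big[(e-b)x+(e-\nu d)y\big]\\&+\lambda(a-b)|x|^2+\lambda_\nu(c-d)|y|^2+O(\varepsilon^2).\end{aligned}\tag{21}$$

Call $e+f$ the *degree* of $u$ and $e-f$ its *charge*. Applying (21) to $u/|z|^2$ shows that a monomial $u$ of degree $j$ and nonzero charge is the sum of

- a real multiple of $-i(u/|z|^2)'$,
- monomials of degree $j-1$ with real coefficients, whose charges differ from that of $u$ by one,
- an error $O(\varepsilon^{2-j})$.

Apply this rule to $|x|^2z$, $|y|^2z$, $x\bar z$ and $y\bar z$, and again to the resulting terms of charge $\pm2$. Up to $O(\varepsilon)$ errors and derivatives of $O(\varepsilon)$ quantities, these four monomials equal

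$$\frac{|x|^2x}\lambda,\qquad\frac{\nu|y|^2y}\lambda,\qquad\frac{|x|^2}\lambda,\qquad\frac{\nu|y|^2}\lambda .$$

The last two are real, so they do not contribute to $(\log|z|)'=-\operatorname{Im}\bar z(x+y)+O(\delta^2)$. Integration and Gronwall's inequality give

$$\begin{gathered}x=x(0)e^{i\tau x(0)^2/x_*^2}+O(\varepsilon),\qquad y=y(0)e^{2i\tau y(0)^2/y_*^2}+O(\varepsilon),\\ |z|=z(0)\big(1+O(\varepsilon)\big),\qquad(\arg z)'=M\varepsilon^2z(0)^2\big(1+O(\varepsilon)\big).\end{gathered}\tag{22}$$

These estimates preserve the assumed bounds, so they hold on all of $[0,\pi]$, uniformly in $\zeta\in\mathcal H$. In particular,

$$x=x_*e^{i\tau}+O(\eta),\qquad y=y_*e^{2i\tau}+O(\eta),\qquad |z|^{-2}=\varepsilon^2(1+O(\eta)).$$

*The mean of $x$.* Write $A\equiv B$ if

$$\langle A-B\rangle=\operatorname{Im}\mathcal P(\pi)+O(\varepsilon^2\eta)$$

for a fixed Laurent polynomial $\mathcal P$ in $x,y,z$ and their conjugates, with real coefficients. Since the initial data are real, $-iu'\equiv0$ for every monomial $u$. By the elimination rule, monomials of degree $-2$ and nonzero charge are $\equiv0$. So are those of degree $-1$ and charge $\pm3$.

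Put $E=x/\bar x$. The first equation of (20) gives

$$-i(1/\bar x)'=\lambda x+E\bar z+\delta\sqrt g\,E\bar\zeta+O(\varepsilon^3).$$

Since $\langle E\bar\zeta\rangle=O(\eta)$, we have $\lambda x\equiv-E\bar z$. Next apply (21) to $E/z$, to $Ey/z^2$, and to $p/(z|z|^2)$ with $p=x^a\bar x^by^c\bar y^d$. This yields

$$\begin{aligned}\lambda E\bar z&\equiv x-Ey\,\bar z/z+2\lambda x^2/z,\\ 2\lambda Ey\,\bar z/z&\equiv(xy+\nu E|y|^2)/z,\\ \lambda p/z&\equiv p\,\big[(a+1)\bar x+(\nu c+1)\bar y\big]/|z|^2 .\end{aligned}$$

Combining these relations,

$$(1+\lambda^2)x\equiv\frac1{|z|^2}\left[\frac{(xy+\nu E|y|^2)(2\bar x+(\nu+1)\bar y)}{2\lambda^2}-2x^2(3\bar x+\bar y)\right].$$

In the bracket, only $E|y|^2\bar y$ and $x^2\bar y$ are constant to leading order. The other terms are multiples of $e^{i\tau}$ or $e^{2i\tau}$, up to $O(\eta)$. Therefore

$$\langle x\rangle=\operatorname{Im}\mathcal P(\pi)+\varepsilon^2\big(m_*+O(\eta)\big),\qquad m_*=\frac{y_*}{1+\lambda^2}\left[\frac{\nu(\nu+1)y_*^2}{2\lambda^2}-2x_*^2\right].\tag{23}$$

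For $\nu=2$, $m_*$ vanishes only if $\lambda^4+\lambda^2=3$, which requires $\lambda>1$. For $\nu=1$, it vanishes only if $\lambda^4+\lambda^3=1$, which requires $\lambda<1$. For every $\lambda>0$ we can thus choose $\nu$ and the sign of $y_*$ so that $m_*>0$.

*Closing the orbit.* Since $x_*^2\le1/2$, the number $\sigma_*=m_*/[\sqrt g\,q(1-x_*^2)]$ is positive. Take the parameters $(x(0),|y(0)|,\varepsilon z(0),\sigma)$, with $\sigma\in[\sigma_*/2,2\sigma_*]$.

Let $F_1,F_2,F_3$ be the increments of $\arg x$, $\arg y$ and $\arg z$ over $[0,\pi]$, minus $\pi$, $2\pi$ and $M\pi$ respectively. By (22) and $\varepsilon\ll\eta$, they have the required signs on the faces. Let

$$F_4=\frac{\operatorname{Im}\mathcal P(\pi)}{\sqrt g\,\delta}-\Phi=q(1-x_*^2)-\frac{m_*}{\sqrt g\,\sigma}+O(\eta).$$

Here we used (19), (23) and $2\langle x\operatorname{Re}Jx\rangle=x_*^2+O(\eta)$. This function also has the required signs for large $M$.

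Subsection D gives a point with $F=0$ and $\zeta=\psi_1$. At this point $x$, $y$ and $z$ are real at $\tau=\pi$. Hence $\operatorname{Im}\mathcal P(\pi)=0$, and so $\Phi=0$. We have obtained an exact periodic solution of (1) that converges exponentially to $q$.

Since $\sigma\to\sigma_*$, its frequency is $\omega\sim M^2/(\lambda\sigma_*)^2$. Its peak amplitude is asymptotic to $1/(\sqrt g\,\delta\varepsilon)$, which is of order $M^{3/2}$.

Finally, (21) shows that $x-|x|^2/(\lambda\bar z)$ has a bounded derivative. During one turn of $z$, which takes a time $O(\varepsilon^2)$, $|x|$ therefore varies by $(2x_*^2/\lambda+o(1))\varepsilon$. The corresponding variation of $|\psi_n|$ is of order $\varepsilon/\delta$, that is, $M^{1/2}$. This proves Theorem 2(a). ∎

### F. A single peak, and the DNLS limit

*Proof of Theorem 2(b).* Let the core be the single site $\psi_0=x/(\sqrt g\,\delta)$, so that

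$$-ix'=2\delta\sqrt g\,(\delta^2+|x|^2)\zeta+(\lambda|x|^2-2\rho\delta^2)x .$$

Fix a small $\delta$ and put $\eta=\sqrt\delta$. With $x(0)>0$, use the parameters $\lambda x(0)^2\in[1-\eta,1+\eta]$ and $\lambda\in[1/2,2]$, where $g=2/(2+\lambda)$. Then $x=x(0)e^{i\lambda x(0)^2\tau}+O(\delta)$, and

$$-i(1/\bar x)'=\lambda x+2\delta\sqrt g\,E\bar\zeta+O(\delta^2).$$

Hence $\langle x\rangle=\Theta+O(\delta\eta)$, where $\Theta=\operatorname{Im}[1/\bar x(\pi)]/(\pi\lambda)$. Take

$$F_1=\arg x(\pi)-\pi,\qquad F_2=\frac\Theta{\sqrt g\,\delta}-\Phi=q\left(1-\frac1\lambda\right)+O(\eta).$$

Both have the required signs. At the resulting point, $\Theta=0$ and $\Phi=0$. Also $\lambda=1+O(\eta)$, so $g\to2/3$ and $|\psi_0|^2\sim3\omega/2$. The density depends on time because $\psi_1-q$ is a nonzero multiple of $\delta e^{i\tau}$ to leading order. ∎

*Proof of Theorem 2(c).* For $g=0$, let $\delta\psi_n$ take the values $(x,y,x)$ on the core. Then $\varphi=x$, and

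$$-ix'=2|x|^2x+\delta^2(y+\delta\zeta-2\rho x),\qquad -iy'=2|y|^2y+2\delta^2(x-\rho y).$$

Put $\eta=\sqrt q$ and $\delta=\sigma q$, with $\sigma\in[1/2,2]$. Take real $x(0)$ and $y(0)$ within $\eta$ of $1/\sqrt2$ and $-1$. Up to $O(\delta^2)$,

$$x=x(0)e^{2ix(0)^2\tau},\qquad y=y(0)e^{2iy(0)^2\tau}.$$

Moreover,

$$-i(1/\bar x)'=2x+\delta^2\left(\frac{\bar y}{\bar x^2}-\frac{2\rho}{\bar x}\right)+O(\delta^3),$$

with $\langle\bar y/\bar x^2\rangle=-2+O(\eta)$ and $\langle1/\bar x\rangle=O(\eta)$. Thus $\langle x\rangle=\Theta+\delta^2(1+O(\eta))$, where now $\Theta=\operatorname{Im}[1/\bar x(\pi)]/(2\pi)$.

Use the parameters $(x(0),|y(0)|,\sigma)$. Let $F_1$ and $F_2$ be the phase increments of $x$ and $y$, minus $\pi$ and $2\pi$. By (19),

$$F_3=\frac{\Phi-\Theta/\delta}{q}=\sigma-1+O(\eta).$$

Subsection D again gives an exact solution, with $\delta\sim q$. Its frequency is $\delta^{-2}\sim q^{-2}$ and its peak amplitude is asymptotic to $q^{-1}$. Its density depends on time for the same reason as in (b). ∎

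## IV. Conclusions and Future Challenges

Theorem 1 proves the continuation found numerically in [5], near the AL limit, for every background and every frequency above the band. It also explains the tails. They are stationary because only the zero harmonic resonates, and they are unavoidable because $\mu\neq0$.

Theorem 2 shows that this obstruction is local. Together with the KM breather itself, it gives flat breathers for all $0<g\le1$, $C>0$ and $q>0$. In the DNLS equation, localized breathers on a constant background are now known both for small $C/q^2$ [6] and for large $C/q^2$. The unsettled parameters lie in a compact interval of $C/q^2$ on the line $g=0$. We do not know whether that interval includes the value $C/q^2=2$ used in [5].

The breathers of Theorem 2 have high frequency. We have not shown that a continuous branch joins them to (2), and they do not provide a Peregrine limit. We make no stability claim, and the background is modulationally unstable by (4). The global shape of the branches computed in [5], and frequencies inside the band, where further harmonics resonate, are natural next problems.
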